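\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand\pprec{\prec\mkern-5mu\prec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Large square and higher power divisors of shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

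\begin{abstract}
For $2\le k\le 7$ and $a\neq0$ we prove that there are infinitely many primes $p$ such that $p-a$ has a divisor $d^k\ge p^{\theta}$, with an explicit $\theta>1/2$. Merikoski (2020) obtained such an exponent for squares, by means of a lower bound sieve. For squares we also replace his lower bound by an asymptotic formula, valid for almost all smooth square moduli of size $X^{1/2+1/1500}$. The main new ingredient is a Type II estimate for $k$-th power moduli. We prove it by writing the dispersion sum as an average of small matrices and comparing these with sums of independent random matrices.
\end{abstract}

\maketitle

\section{Introduction}

One can approach Landau's conjecture on primes $n^2+1$ by asking how large a square may divide $p-1$. More generally, given $k\ge2$ and $a\ne0$, one may ask for which $\theta$ there are infinitely many primes $p$ such that $p-a$ has a divisor $d^k\ge p^\theta$. Only about $X^{1-\theta+\theta/k}$ integers up to $X$ have such a divisor, so the problem becomes harder as $k$ grows. The Generalized Riemann Hypothesis gives every $\theta<1/2$.

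For squares, Baier and Zhao \cite{bz} obtained $\theta=4/9-\varepsilon$ and Matom\"aki \cite{matomaki} obtained $\theta=1/2-\varepsilon$. Baker \cite{baker3} proved the Bombieri--Vinogradov theorem for square moduli up to $X^{1/2-\varepsilon}$. Merikoski \cite{mer} was the first to pass $1/2$, with $\theta=1/2+1/2000$, and Li \cite{li} refined his sieve to get $\theta=1/2+1/700$. These last two works give lower bounds for the number of primes, and no asymptotic formula. For $k\ge3$, Baker's theorem on polynomial moduli \cite{baker1} gives $\theta=9/20-\varepsilon$, and we know of no earlier result that reaches $1/2$.

Our first theorem passes $1/2$ for all powers up to the seventh.

\begin{theorem}\label{main}
Let $a\neq0$ be an integer, let $2\le k\le7$, and define $\omega_k$ by
\[
\begin{array}{c|cccccc}
k&2&3&4&5&6&7\\ \hline
1/\omega_k&550&2000&5000&12000&30000&100000
\end{array}
\]
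There are infinitely many primes $p$ such that $d^k\mid p-a$ for some integer $d$ with
\[
d^k\ge p^{1/2+\omega_k}.
\]
\end{theorem}

Thus the main theorem of \cite{mer} holds for cubes with the same exponent. For $k=7$ we find primes in a set with fewer than $X^{4/7}$ elements up to $X$.

Our second theorem is of Bombieri--Vinogradov type, for square moduli of the shape used in \cite{mer} and somewhat larger.

\begin{theorem}\label{asymp}
Let $D=X^{1/2+1/1500}$ and $P=D^{1/186}$. Let $\DD$ be the set of squares $(p_1\cdots p_{93})^2$ with primes $p_j\in(2^{j-1}P,2^jP]$. Fix $a\ne0$ and a smooth function $\psi$ supported on $[1,2]$. Then for some $\eta>0$
\[
\sum_{q\in\DD}\bigg|\sum_{n\equiv a\,(q)}\Lambda(n)\psi(n/X)-\frac1{\phi(q)}\sum_{(n,q)=1}\Lambda(n)\psi(n/X)\bigg|\ll|\DD|\frac{X^{1-\eta}}{D}.
\]
\end{theorem}

In particular, the constant $0.05$ in \cite[Theorem 2]{mer} becomes $1+o(1)$ for these moduli.

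\begin{remark}\label{limits}
One expects every $\theta<1$ to be admissible for every $k$, and we are far from proving this. Our Type II estimate holds for all $k$. It allows factors in $[X^{1/2-\sigma},X^{1/2+\sigma}]$ for any $\sigma<1/(2k+4)$, provided that $\theta$ is close enough to $1/2$. For squares this is $\sigma<1/8$, whereas \cite{mer} has $\sigma<1/19$ and a gap around $X^{1/2}$.

Some decay in $k$ is unavoidable, since the estimate is false for $\sigma\ge1/(2k)$. Indeed, at the end of such a range almost all values of the longer variable occur in no solution of any of the congruences, and the coefficients may be supported on these values. The restriction $k\le7$ comes from the sieve, which needs $\sigma=2/39$.
\end{remark}

\subsection{Structure of the proof}
In Section \ref{sievesection} we state three estimates and deduce the theorems from them. For Theorem \ref{main} we use Harman's sieve as set up in \cite{mer}, including the numerical integrations done there. For Theorem \ref{asymp} we use Heath-Brown's identity, and no numerical integration is needed. Section \ref{lemmasection} contains consequences of the Weil bound. The Type I/II estimate in Section \ref{typeisection} is that of \cite{mer}. The Type III estimate in Section \ref{typeiiisection} adapts the method of \cite{fri,fkm,polymath} to square moduli.

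The Type II estimate is proved in Section \ref{typeiisection}. As in the work of Fouvry and Iwaniec \cite{fi}, Zhang \cite{zhang} and Merikoski \cite{mer}, we begin by applying Cauchy--Schwarz with a factor $r$ of the modulus outside. This leads to the system
\[
mn\equiv a\ (rfs),\qquad mn'\equiv a\ (rg),
\]
where $s$ is the $k$-th power of one small prime. At this point \cite{mer} applies Cauchy--Schwarz again with many moduli inside, which makes the final modulus large. We instead fix $f$ and $g$, and obtain all the cancellation from the sum over $s$.

Ignore $s$ for a moment. Adding a multiple of $rg$ to $m$ does not affect the second congruence, and adding a multiple of $rf$ does not affect the first. Hence the graph of pairs $(n,n')$ is an average of complete bipartite graphs, each of size a tiny power of $X$. On each of them the conditions modulo the various $s$ define a sum of matrices. If these matrices were independent, the matrix Bernstein inequality would give cancellation in the sum. Because the matrices are small, a moment of bounded order detects this cancellation. Such a moment involves boundedly many $s$ at a time, and that much independence follows from the Weil bound.

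Bounding centred divisibility operators by traces of their powers is an idea used by Helfgott and Radziwi\l\l{} \cite{hr}, and for shifted primes in \cite{openai}. We use no result from those papers.

\subsection{Notations}
We write $A\pprec B$ if $|A|\ll_\varepsilon X^\varepsilon B$ for all $\varepsilon>0$. The letter $\eta$ denotes a small positive constant, not always the same. Implied constants may depend on the fixed parameters and smooth functions. The symbol $\E$ denotes the uniform average over a finite set or over a full period.

We put $e_q(x)=e^{2\pi ix/q}$ and $\Kl(b,c;q)=\sum_{x\,(q)}^*e_q(bx+c\overline x)$. We also write $x_+=\max(x,0)$ and $\widehat W(\xi)=\int W(x)e^{-2\pi i\xi x}dx$. Throughout, $W\ge0$ is a smooth compactly supported function that equals $1$ on a sufficiently large interval about $0$.

A sequence is \emph{at scale} $M$ if it is supported on $m\asymp M$ and its values are $\pprec1$. For a matrix $A$ we write $\|A\|_{\op}$ for the operator norm. We write $\|A\|_\square$ for the maximum of $|\sum_{i,j}x_iA_{ij}y_j|$ over $|x_i|,|y_j|\le1$.

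\section{Applying Harman's sieve and Heath-Brown's identity}\label{sievesection}

Fix $k\ge2$ and $0<\omega<1/(100k)$. Let $K$ be the largest integer less than $(1/2+\omega)/(4k\omega)$, and put
\[
\rho:=\frac{1/2+\omega}{kK}>4\omega,\qquad P:=X^\rho,\qquad S:=P^k,\qquad D:=S^K=X^{1/2+\omega}.
\]
Define
\[
\cS_j:=\{p^k:\ p\text{ prime},\ 2^{j-1}P<p\le2^jP\},\qquad \DD:=\cS_1\cS_2\cdots\cS_K.
\]
Every $q\in\DD$ is a $k$-th power of size $\asymp D$. We take $X$ so large that $a$ is coprime to all $q\in\DD$. Let $\psi$ be a smooth function supported on $[1,2]$ and put $\psi_X(n):=\psi(n/X)$. The quantitative form of Theorem \ref{main} is as follows.

\begin{theorem}\label{lower}
Let $2\le k\le7$ and $\omega=\omega_k$. Suppose that $0\le\psi\le1$ and that $\psi=1$ outside sufficiently small neighbourhoods of the endpoints of $[1,2]$. Then for all but $O(|\DD|X^{-\eta})$ of the moduli $q\in\DD$,
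\begin{equation}\label{lowerbound}
\sum_{p\equiv a\,(q)}\psi_X(p)>\frac{0.05}{\phi(q)}\sum_p\psi_X(p).
\end{equation}
\end{theorem}

This implies Theorem \ref{main}, since every $q\in\DD$ exceeds $(2X)^{1/2+\omega}$.

For a finitely supported function $F$ put
\[
\Delta(F;q):=\sum_{n\equiv a\,(q)}F(n)-\frac1{\phi(q)}\sum_{(n,q)=1}F(n).
\]
We call $F$ \emph{well distributed} if $\E_{q\in\DD}|\Delta(F;q)|\ll X^{1-\eta}/D$. The next three propositions hold uniformly in the coefficients.

\begin{prop}[Type I/II estimate]\label{typei}
Let $\sigma>\omega$ and $\varepsilon>0$. Let $\alpha,\beta$ be at scales $M\le X^{1/2-\sigma}$ and $N\le X^{1/8+\sigma/2-5\omega/4-\varepsilon}$. Then $(\alpha*\beta*1)\psi_X$ is well distributed.
\end{prop}

\begin{prop}[Type II estimate]\label{typeii}
Suppose that $\sigma>0$ satisfies
\begin{equation}\label{hyp}
\max_{0\le\gamma\le\sigma}\Big\{\frac{2\gamma}k+\Big((2k^2-k)\rho-\frac\gamma2\Big)_+\Big\}+\sigma+(2k^2+3k)\rho+4k\omega<\frac1{2k}.
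\end{equation}
Let $\alpha,\beta$ be at scales $M,N\gg X^{1/2-\sigma}$ with $MN\asymp X$. Then $\alpha*\beta$ and $(\alpha*\beta)\psi_X$ are well distributed.
\end{prop}

Since $\rho\to0$ as $\omega\to0$, any $\sigma<1/(2k+4)$ satisfies \eqref{hyp} for small $\omega$. By convexity the maximum in \eqref{hyp} is attained at an endpoint. We shall use the following cases.
\[
\begin{array}{c|c|c|c|c|c}
k&1/\omega&K&\sigma&\text{left side of \eqref{hyp}}&1/(2k)\\ \hline
2&1500&93&0.103&<0.2491&0.25\\
2&550&34&0.056&<0.2462&0.25\\
3&2000&83&2/39&<0.1503&0.1666\ldots\\
4&5000&156&2/39&<0.1154&0.125\\
5&12000&300&2/39&<0.0952&0.1\\
6&30000&625&2/39&<0.0812&0.0833\ldots\\
7&100000&1785&2/39&<0.0710&0.0714\ldots
\end{array}
\]

Call a sequence \emph{$\varepsilon$-smooth at scale} $N$ if it has the form $w(n/N)$, where $w$ is supported on $[1/2,2]$ and $w^{(j)}\ll_jX^{(j+1)\varepsilon}$ for all $j\ge0$.

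\begin{prop}[Type III estimate]\label{typeiii}
Let $k=2$, $\omega=1/1500$, $\sigma=0.103$, and let $\varepsilon>0$ be sufficiently small. Let $\alpha$ be at scale $M$, and let $\gamma_1,\gamma_2,\gamma_3$ be $\varepsilon$-smooth at scales $N_1\le N_2\le N_3$. Suppose that $MN_1N_2N_3\asymp X$ and $N_1N_2\gg X^{1/2+\sigma}$. Then $\alpha*\gamma_1*\gamma_2*\gamma_3$ is well distributed.
\end{prop}

\subsection{Proof of Theorem \ref{lower}}
We quote the sieve from \cite[Section 2]{mer}.

\begin{lemma}[Merikoski]\label{sieve}
Let $\sigma_0=2/39$ and $\rho<1/100$, and let $\psi$ be as in Theorem \ref{lower}. Suppose that the following are well distributed for all divisor-bounded $\alpha,\beta$ at scales $M,N$:
\begin{enumerate}
\item $(\alpha*\beta*1)\psi_X$, when $M\le X^{1/2-\sigma_0}$ and $N\le X^{1/8+\sigma_0/2-1/1600-\varepsilon}$ for a fixed $\varepsilon>0$;
\item $(\alpha*\beta)\psi_X$, when $MN\asymp X$ and $M,N\gg X^{1/2-\sigma_0}$;
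\item $(\alpha*1)\psi_X$, when $M\le X^{1/2+1/1000}$.
\end{enumerate}
Then \eqref{lowerbound} holds for all but $O(|\DD|X^{-\eta})$ of the moduli $q\in\DD$.
\end{lemma}

In \cite{mer} these hypotheses are Propositions 3--5, the last two in smaller ranges, and the conclusion is Theorem 2. The moduli there are squares. However, apart from the three estimates, the deduction uses only that the prime factors of the moduli lie below the sifting limit, which is about $X^{1/20}$.

Take $\omega=\omega_k$ and take $\sigma\ge\sigma_0$ from the table. Hypothesis (2) is Proposition \ref{typeii}. That proposition also gives (1) and (3) when $M>X^{1/2-\sigma}$, after a dyadic decomposition of $\beta*1$ or of $1$. When $M\le X^{1/2-\sigma}$ we use Proposition \ref{typei}, which suffices because
\[
\sigma/2-5\omega_k/4\ge\sigma_0/2-1/1600
\]
in each case. \qed

\begin{remark}
The computations in the preprint \cite{li} allow $\sigma_0=1/20.31$, which is less than $1/20$. With them, Theorem \ref{main} extends to $k=8$ for some $\omega_8>0$.
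\end{remark}

\subsection{Proof of Theorem \ref{asymp}}
Take the parameters from the first row of the table. Let $\mu_0$ be the M\"obius function restricted to $[1,(2X)^{1/10}]$. Heath-Brown's identity \cite{hb} states that on $[1,2X]$
\[
\Lambda=\sum_{j=1}^{10}(-1)^{j-1}\binom{10}{j}\mu_0^{*j}*1^{*(j-1)}*\log.
\]
Apply a smooth dyadic partition to every variable. Then separate the variables in $\psi_X$ by Mellin inversion, truncated at height $X^{\varepsilon}$. It suffices to treat convolutions of at most $20$ factors at scales $\asymp X^{t_i}$, where $t_i\ge0$ and $\sum t_i=1$. Every factor with $t_i\ge2\sigma$ is $\varepsilon$-smooth.

Since $\sigma>1/10$, by \cite[Lemma 3.1]{polymath} one of the following holds:
\begin{enumerate}
\item some $t_i$ is at least $1/2+\sigma$;
\item some subsum of the $t_i$ lies in $(1/2-\sigma,1/2+\sigma)$;
\item three of the $t_i$ are at least $2\sigma$ and have pairwise sums at least $1/2+\sigma$.
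\end{enumerate}
In the first case, the sums of the long factor over any two residue classes differ by $O(X^{2\varepsilon})$. The discrepancy is therefore $O(X^{1/2-\sigma+3\varepsilon})$, which is acceptable. The other two cases are covered by Propositions \ref{typeii} and \ref{typeiii}. \qed

\section{Congruences and Kloosterman sums}\label{lemmasection}

All moduli and lengths in this section are $X^{O(1)}$, and all moduli are coprime to $a$.

\subsection{Preliminaries}
We use the Weil bound \cite[Corollary 11.12]{ik},
\begin{equation}\label{weil}
|\Kl(b,c;q)|\le\tau(q)(b,c,q)^{1/2}q^{1/2},
\end{equation}
and the elementary bound $\sum_{1\le h\le H}(h,q)\le\tau(q)H$. Together with Poisson summation and $|\Kl(0,c;q)|\le(c,q)$, they give
\begin{equation}\label{incomplete}
\sum_{(m,q)=1}W(m/M)e_q(c\overline m)\pprec q^{1/2}+M(c,q)/q.
\end{equation}

\begin{lemma}\label{second}
Let $(bc,q)=1$ and let $U,V$ be positive integers. Put $\kappa=UV/q$ and
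\[
\mathcal N(m,n):=\#\{0\le x<U,\ 0\le\ell<V:\ (m+bx)(n+c\ell)\equiv a\ (q)\}.
\]
Then $\E_n\mathcal N(m,n)\le\kappa$ for every $m$, and $\E_{m,n}\mathcal N(m,n)^2\pprec\kappa+\kappa^2$.
\end{lemma}

\begin{proof}
The first claim holds because $m,x,\ell$ allow at most one class $n$ modulo $q$. By Parseval, the second moment is
\[
q^{-4}\sum_{h,h'\,(q)}|\Kl(h,ah';q)|^2\Big|\sum_xe_q(hbx)\Big|^2\Big|\sum_\ell e_q(h'c\ell)\Big|^2.
\]
Apply \eqref{weil} and write $(h,h',q)=q/d$. The sum of $|\sum_xe_q(hbx)|^2$ over the multiples $h$ of $q/d$ is at most $U(d+U)$, and similarly for $h'$. So the second moment is
\[
\pprec\frac{UV}{q^2}\sum_{d\mid q}\frac{(d+U)(d+V)}d\pprec\kappa+\kappa^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{count}
Let $r,u,v$ be pairwise coprime and let $M,N\ge1$. The number of $m\ll M$ and $n,n'\ll N$ with $mn\equiv a\ (ru)$ and $mn'\equiv a\ (rv)$ is
\[
\pprec\frac{MN(N+r)+(N+ru)(N+rv)(ruv)^{1/2}}{r^2uv}.
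\]
\end{lemma}

\begin{proof}
Insert the weights $W(m/M)W(n/N)W(n'/N)$. We must have $n\equiv n'\ (r)$, and then $m$ is determined modulo $ruv$. Apply Poisson summation in $m$. The zero frequency gives the first term.

For a frequency $h\ne0$, apply Poisson summation also in $n$ modulo $ru$ and in $n'$ modulo $rv$. Each complete sum is a product of Kloosterman sums to the moduli $r,u,v$, so it is $\pprec(h,ruv)^{1/2}(ruv)^{1/2}$. These frequencies contribute
\[
\pprec\frac{M}{ruv}\cdot\frac{N^2}{r^2uv}\cdot\frac{ruv}{M}\Big(1+\frac{ru}N\Big)\Big(1+\frac{rv}N\Big)(ruv)^{1/2},
\]
which is the second term.
\end{proof}

\subsection{An independence lemma}
In this subsection $\RR=\cS_1\cdots\cS_l$ and $R=S^l$ for some $1\le l\le K$. The positive integers $u,v$ are coprime to each other and to every $r\in\RR$.

\begin{lemma}\label{gcd}
Let $0<H_1<u$ and $0<H_2<v$. Let $\Gamma(r)$ be the maximum of $(h_1v+h_2u,r)$ over integer vectors $(h_1,h_2)\neq(0,0)$ with $|h_i|\le H_i$, or $0$ if there are none. Then
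\[
\E_{r\in\RR}\Gamma(r)^{1/k}\pprec\big(S(1+H_1)(1+H_2)\big)^{1/k}.
\]
\end{lemma}

\begin{proof}
If $h_1h_2=0$, the gcd is at most $\max(H_1,H_2)$. Otherwise write $(h_1,h_2)=cw$ with $w$ primitive and $C\le c<2C$, where $C\le\min(H_1,H_2)$ is a power of two. Put $\kappa(w)=w_1v+w_2u$, which is nonzero because $0<|w_1|<u$. Let $B=2H_1H_2/C^2$. Since $(c\kappa(w),r)\le2C(\kappa(w),r)$, it suffices to show that
\begin{equation}\label{gcdclaim}
\E_r\max_w(\kappa(w),r)^{1/k}\pprec(BS)^{1/k},
\end{equation}
where $w$ runs over primitive vectors with $0<|w_i|\le H_i/C$.

Write $r=s_1\cdots s_l$ with $s_i\in\cS_i$, and suppose that $(\kappa(w),r)>B$. Let $j$ be minimal with $d:=(\kappa(w),s_1\cdots s_j)>B$. Then $d\ll BS$. If also $d\mid\kappa(w')$, then $d$ divides $w_1w_2'-w_2w_1'$. This has absolute value at most $B$, so $w'=\pm w$. As $s_1\cdots s_j$ has $O(1)$ divisors, $w$ belongs to a set of $O(1)$ vectors that depends only on $s_1,\dots,s_j$.

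For each such vector, $\kappa(w)$ has $O(1)$ prime factors exceeding $P$. Hence
\[
\E_{s_{j+1},\dots,s_l}(\kappa(w),s_{j+1}\cdots s_l)^{1/k}\le\prod_{j<i\le l}\big(1+O(P/|\cS_i|)\big)\pprec1.
\]
Summing over $j$ and over these vectors proves \eqref{gcdclaim}.
\end{proof}

For a periodic function $\Phi$ on $\Z^3$ define the true average and the model average by
\begin{align*}
\TT_r\Phi&:=\frac{r^2}{MN^2}\sum_{mn\equiv mn'\equiv a\,(r)}W\Big(\frac mM\Big)W\Big(\frac nN\Big)W\Big(\frac{n'}N\Big)\Phi(m,n,n'),\\
\MM_r\Phi&:=\frac{\widehat W(0)^2}{M}\sum_{(m,r)=1}W\Big(\frac mM\Big)\E_{n,n'}\Phi(m,n,n').
\end{align*}
For periodic vector-valued functions $F=(F_z)$ and $G=(G_z)$ on $\Z^2$, put
\[
(F\cdot G)(m,n,n'):=\sum_zF_z(m,n)G_z(m,n'),\qquad\|F\|^2:=\E_{m,n}\sum_z|F_z(m,n)|^2.
\]

\begin{lemma}\label{indep}
Suppose that $R\le NX^{-\eta}$ and
\[
\Theta:=\frac SR\Big(1+\frac{Ru}N\Big)\Big(1+\frac{Rv}N\Big)\le1.
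\]
For each $r\in\RR$ let $F$ and $G$ have periods $u$ and $v$ respectively in both variables, with $\|F\|\|G\|\le1$. They may depend on $r$. Then
\[
\E_{r\in\RR}\big|\TT_r(F\cdot G)-\MM_r(F\cdot G)\big|\pprec\Big(1+\frac{Ru}M\Big)^{1/2}\Big(1+\frac{Rv}M\Big)^{1/2}\Theta^{1/k}.
\]
\end{lemma}

\begin{proof}
Put $\widehat F(b,c)=\E_{m,n}F(m,n)e_u(bm+cn)$, and define $\widehat G$ similarly modulo $v$. Poisson summation in $m,n,n'$ to the moduli $ruv,ru,rv$ gives
\begin{multline*}
\TT_r(F\cdot G)=\frac1r\sum_{h,h_1,h_2}\widehat W\Big(\frac{hM}{ruv}\Big)\widehat W\Big(\frac{h_1N}{ru}\Big)\widehat W\Big(\frac{h_2N}{rv}\Big)\Kl\big(h\overline{uv},a(h_1\overline u+h_2\overline v);r\big)\\
\times\sum_z\widehat F_z(h\overline{rv},h_1\overline r)\,\widehat G_z(h\overline{ru},h_2\overline r).
\end{multline*}
The terms with $h_1=h_2=0$ add up to $\MM_r(F\cdot G)$. With a negligible error we restrict the other terms to
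\[
|h|\le X^\varepsilon Ruv/M,\qquad|h_1|\le H_1:=X^\varepsilon Ru/N,\qquad|h_2|\le H_2:=X^\varepsilon Rv/N.
\]
For small $\varepsilon$ we have $H_1<u/2$ and $H_2<v/2$.

Let $x(h_1)^2=\sum_{b\,(u)}\sum_z|\widehat F_z(b,h_1\overline r)|^2$ with $x(h_1)\ge0$, and define $y(h_2)$ in the same way from $G$. By Parseval, $\sum x(h_1)^2\le\|F\|^2$ and $\sum y(h_2)^2\le\|G\|^2$. Apply \eqref{weil}, and then Cauchy--Schwarz in $h$ and $z$. Up to a factor $X^{O(\varepsilon)}$, the terms under consideration are at most
\[
\Big(1+\frac{Ru}M\Big)^{1/2}\Big(1+\frac{Rv}M\Big)^{1/2}\sum_{\substack{d\mid r\\ d\le\Gamma(r)}}\Big(\frac dr\Big)^{1/2}\sum_{d\mid h_1v+h_2u}x(h_1)y(h_2).
\]
Each of $h_1,h_2$ determines the other modulo $d$. So the inner sum is at most $(1+2H_1/d)^{1/2}(1+2H_2/d)^{1/2}$, and the sum over $d$ is
\[
\ll\Big(\frac{\Gamma(r)}r\Big)^{1/2}+\Big(\frac{(1+H_1)(1+H_2)}{r}\Big)^{1/2}.
\]
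Since $\Gamma(r)\le r$, the first term is at most $(\Gamma(r)/r)^{1/k}$. Lemma \ref{gcd} and the assumption $\Theta\le1$ complete the proof.
\end{proof}

\section{Type I/II estimate}\label{typeisection}

The proof of Proposition \ref{typei} is that of \cite[Section 4]{mer}. We include it to show that the modulus need not be a square.

Fix $q\in\DD$. For $(b,q)=(mn,q)=1$, Poisson summation gives
\[
\sum_{\ell mn\equiv b\,(q)}\psi(\ell mn/X)=\frac1q\sum_he_q(bh\overline{mn})\int\psi(\xi mn/X)e_q(-h\xi)\,d\xi,
\]
where the sum on the left is over $\ell$. The term $h=0$ does not depend on $b$, so it cancels in the discrepancy. We may restrict to $|h|\le H:=X^{\varepsilon'}DMN/X$ with $\varepsilon'$ arbitrarily small. The integral is over $\xi\asymp X/(MN)$, and Mellin inversion separates $m$ from $n$ in $\psi$. Hence, up to a factor $X^{O(\varepsilon')}$, it suffices to bound
\[
\Sigma=\frac1H\sum_{\substack{m\asymp M\\(m,q)=1}}\bigg|\sum_{0<|h|\le H}\sum_{\substack{n\asymp N\\(n,q)=1}}\zeta(h,n)e_q(bh\overline{mn})\bigg|,\qquad|\zeta(h,n)|\le1.
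\]
By Cauchy--Schwarz, \eqref{incomplete} and the divisor bound,
\[
\Sigma^2\pprec\frac M{H^2}\sum_{h,h',n,n'}\Big(D^{1/2}+\frac MD(hn'-h'n,q)\Big)\pprec MN^2D^{1/2}+\frac{M^2N^2}D+\frac{MX}D.
\]
The first term is at most $X^{1-2\omega-2\varepsilon}$, and the second is smaller than the first. The third is at most $X^{1-\sigma-\omega}$. Since $\sigma>\omega$, we get $\Sigma\ll X^{1-\eta}/D$. \qed

\section{Type III estimate}\label{typeiiisection}

We now prove Proposition \ref{typeiii}. In this section $\pprec$ may hide a factor $X^{O(\varepsilon)}$. The hypotheses give $N_3\gg X^{1/4+\sigma/2}$, and hence
\begin{equation}\label{sizes}
MN_3\ll X^{1/2-\sigma},\qquad M\ll X^{1/4-3\sigma/2},\qquad M/N_3\ll X^{-2\sigma}.
\end{equation}
Fix $q=d^2\in\DD$. Writing $\alpha(\chi)=\sum_m\alpha(m)\chi(m)$, the discrepancy is
\[
\frac1{\phi(q)}\sum_{\chi\ne\chi_0}\overline\chi(a)\alpha(\chi)\gamma_1(\chi)\gamma_2(\chi)\gamma_3(\chi).
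\]

An imprimitive character is a character modulo $q'=q/p$ for some $p\mid d$. Cochrane and Shi \cite{cs} proved that for any interval $I$ of integers,
\[
\sum_{\chi\ne\chi_0\,(q')}\Big|\sum_{n\in I}\chi(n)\Big|^4\pprec q'|I|^2.
\]
Since $M^2\le q'$, orthogonality gives $\sum_{\chi\,(q')}|\alpha(\chi)|^4\pprec q'M^2$. By partial summation and H\"older's inequality, the imprimitive characters contribute $\pprec X^{1/2}/P$. This is acceptable because $\rho>\omega$.

For primitive $\chi$ and $\gamma_i(n)=w_i(n/N_i)$, Poisson summation gives
\[
\gamma_i(\chi)=\frac{N_i\mathfrak g(\chi)}q\sum_{h_i}\widehat w_i(h_iN_i/q)\overline\chi(h_i),
\]
where $\mathfrak g(\chi)$ is the Gauss sum. As $q$ is a square, $\mathfrak g(\chi)=0$ for imprimitive $\chi$. So for $(b,q)=1$ the sum over primitive characters is
\[
\frac1{\phi(q)}\sum_\chi\mathfrak g(\chi)^3\overline\chi(b)=\sideset{}{^*}\sum_{x_1,x_2\,(q)}e_q(x_1+x_2+b\overline{x_1x_2})=q\KK_q(b),
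\]
where
\[
\KK_q(b):=\sideset{}{^*}\sum_{y^3\equiv b\,(q)}e_q(3y).
\]
For the last equality, shift $x_1$ and $x_2$ by multiples of $d$. Only the classes $x_1\equiv x_2\equiv y$ modulo $d$ with $y^3\equiv b\ (d)$ survive, and each such root lifts uniquely modulo $q$. Note that $\KK_q(b)\ll1$, and that $\KK_q(b)=0$ if $(b,q)>1$.

Combine $h_1h_2$ into one variable $w$. It now suffices to prove that $\Xi\ll MqX^{-\eta}$, where
\[
\Xi:=\sum_{0<|w|\le Y}\bigg|\sum_{0<|h|\le Z/M}\ \sum_{m\asymp M}\zeta(h,m)\KK_q(awh\overline m)\bigg|.
\]
Here $Y=X^{4\varepsilon}q^2/(N_1N_2)$ and $Z=X^{2\varepsilon}Mq/N_3$, and the coefficients $|\zeta(h,m)|\le1$ are supported on $(hm,q)=1$.

Write $q=q_1q_2$ with $q_1\in\cS_1\cdots\cS_{18}$ and $q_2=d_2^2$. The Chinese Remainder Theorem gives $\KK_q(b)=\KK_{q_1}(b\overline{q_2}^3)\KK_{q_2}(b\overline{q_1}^3)$. For $(xx',q_2)=1$ we have
\[
\sum_{w\,(q_2)}\KK_{q_2}(wx)\overline{\KK_{q_2}(wx')}e_{q_2}(cw)=\sum_{\lambda^3\equiv x'\overline x\,(q_2)}\ \sideset{}{^*}\sum_{y\,(q_2)}e_{q_2}\big(3(1-\lambda)y+c\overline xy^3\big).
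\]
Shifting $y$ by multiples of $d_2$ restricts it to $1-\lambda+c\overline xy^2\equiv0\ (d_2)$. There are $\ll(1-\lambda,c,d_2)$ such reduced classes modulo $d_2$, so the whole sum is $\ll d_2(x-x',c,d_2)$. By Poisson summation,
\[
\sum_wW(w/Y)\KK_{q_2}(wx)\overline{\KK_{q_2}(wx')}\pprec d_2+Y(x-x',d_2)/d_2.
\]

Apply Cauchy--Schwarz to $\Xi$, keeping $w$ and the class of $h\overline m$ modulo $q_1$ outside. For any modulus $g$ there are $\pprec Z+Z^2/g$ quadruples with $hm'\equiv h'm\ (g)$. Therefore
\begin{align*}
\Xi^2&\pprec Yq_1\sum_{hm'\equiv h'm\,(q_1)}\Big(d_2+\frac Y{d_2}(hm'-h'm,d_2)\Big)\\
&\pprec(YZ)^2\Big(\frac{d_2}Y\Big(1+\frac{q_1}Z\Big)+\frac{q_1}Z+\frac1{d_2}\Big).
\end{align*}
We have $(YZ)^2\pprec(Mq)^2M^2X^{4\omega}$. Also $q_1\asymp X^{36\rho}\le X^{0.097}$ and $d_2\asymp X^{75\rho}\le X^{0.202}$. By \eqref{sizes},
\begin{align*}
M^2X^{4\omega}d_2/Y&\ll X^{2\omega-2\sigma+0.202},\\
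M^2X^{4\omega}q_1/Z&\ll X^{3\omega-\sigma+0.097},\\
M^2X^{4\omega}/d_2&\ll X^{4\omega+1/2-3\sigma-75\rho}.
\end{align*}
All three exponents are less than $-0.002$. In particular $q_1\ll Z$, and the proposition follows. \qed

\section{Type II estimate}\label{typeiisection}

We now prove Proposition \ref{typeii}. The weight $\psi_X$ can be removed by Mellin inversion. We may assume that $|\alpha|,|\beta|\le1$, and that $N\asymp X^{1/2-\gamma}$ and $M\asymp X^{1/2+\gamma}$ with $0\le\gamma\le\sigma$. Taking $\gamma=\sigma$ in \eqref{hyp} gives
\begin{equation}\label{hypweak}
(k+2)\sigma+k(2k^2+3k)\rho+4k^2\omega<1/2.
\end{equation}

\subsection{Removing one prime at a time}
Define
\[
\nu_s(m,n):=1_{mn\equiv a\,(s)}-\frac{1_{(m,s)=1}}s.
\]
For every $m$ this has mean zero in $n$. For $q=s_1\cdots s_K$ with $s_j\in\cS_j$, telescoping gives
\[
1_{mn\equiv a\,(q)}=\frac{1_{(m,q)=1}}q+\sum_{j=1}^K1_{mn\equiv a\,(s_1\cdots s_{j-1})}\,\nu_{s_j}(m,n)\,\frac{1_{(m,s_{j+1}\cdots s_K)=1}}{s_{j+1}\cdots s_K}.
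\]
All prime factors of $q$ exceed $P$. So the first term cancels the main term in $\Delta(\alpha*\beta;q)$, up to $O(X/(DP))$.

In the $j$-th term we fix $s_{j+1},\dots,s_K$ and absorb the coprimality condition into $\alpha$. With $Q:=S^j$, it suffices to show that
\begin{equation}\label{goal}
\Sigma:=\E_{q'\in\cS_1\cdots\cS_{j-1}}\E_{s\in\cS_j}\bigg|\sum_{mn\equiv a\,(q')}\alpha(m)\beta(n)\nu_s(m,n)\bigg|\ll\frac{X^{1-\eta}}Q.
\end{equation}

Suppose first that $Q\le N/S$. By Cauchy--Schwarz in $m$ and Parseval, the square of the inner sum is
\[
\ll\frac{M^2}{QS}\sum_{c\,(q')}\sum_{b=1}^{s-1}\bigg|\sum_{n\equiv c\,(q')}\beta(n)e_s(bn)\bigg|^2.
\]
As $s$ and $b$ vary, the points $bq'/s$ are $\gg S^{-2}$ apart modulo $1$. Also $N/q'\gg S^2$. The large sieve inequality \cite[Theorem 7.7]{ik}, applied in each class $c$, gives
\[
\Sigma^2\pprec\frac{M^2}{QSP}\cdot\frac{N^2S}{Q}\ll\frac{X^2}{Q^2P}.
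\]
This proves \eqref{goal} in this case. From now on $N/S<Q\le D$.

\subsection{Dispersion}
Let $i$ be the least integer with $P^i>X^{\sigma+\omega}$, and put
\[
E:=S^i\le(X^{\sigma+\omega}P)^k,\qquad R:=Q/E.
\]
By \eqref{hypweak} we have $E<N/S$, so $i<j$. Also $R\le D/E\le X^{1/2-2\sigma}\ll NX^{-\sigma}$. Write $q'=rf$ with
\[
r\in\RR:=\cS_1\cdots\cS_{j-i},\qquad f\in\cS_{j-i+1}\cdots\cS_{j-1}.
\]
By Cauchy--Schwarz in $r$ and $m$, the bound \eqref{goal} follows if for all $|\zeta(r,f,s)|\le1$
\begin{equation}\label{disp}
\E_r\sum_mW\Big(\frac mM\Big)\bigg|\E_{f,s}\zeta(r,f,s)\sum_{n:\ mn\equiv a\,(rf)}\beta(n)\nu_s(m,n)\bigg|^2\ll\frac{MN^2X^{-\eta}}{Q^2}.
\end{equation}
Expand the square, and call the second set of variables $f',s',n'$.

For the terms with $d:=(fs,f's')>1$ we use $|\nu_s(m,n)|\le1_{mn\equiv a\,(s)}+1/s$ and Lemma \ref{count}. For fixed moduli, the sum over $m,n,n'$ is
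\[
\pprec\frac{MN^2}{Q^2}\Big(1+\frac{Rd}N+\frac{(D/N)^2(DE)^{1/2}}M\Big).
\]
The last term in the brackets is $O(1)$, since twice its exponent is at most
\[
(k+2)\sigma+k\rho+(k+5)\omega-1/2<0.
\]
The proportion of pairs with exactly $l$ common primes is $\pprec P^{-l}$, and for them $d\asymp S^l$. So these terms contribute
\[
\pprec\frac{MN^2}{Q^2}\Big(\frac1P+\frac{Q}{NP^i}\Big),
\]
which is acceptable by the choice of $i$.

For the remaining terms we fix coprime $f,f'$ and we fix $s'$. Put $g:=f's'$, and let $s$ run over $\cS:=\cS_j\setminus\{s'\}$. We have
\[
\nu_{s'}(m,n')=1_{mn'\equiv a\,(s')}-\E_{b\,(s')}1_{m(n'+f'b)\equiv a\,(s')}.
\]
Hence \eqref{disp} follows if we show, uniformly in an integer $n_0$ and in coefficients $|\zeta_s|\le1$ that may depend on $r$, that
\begin{equation}\label{goal2}
\E_r|\mathfrak B(r)|\ll X^{-\eta}PMN^2/Q^2,
\end{equation}
where
\[
\mathfrak B(r):=\sum_{\substack{mn\equiv mn'\equiv a\,(r)\\ mn\equiv a\,(f),\ m(n'+n_0)\equiv a\,(g)}}W\Big(\frac mM\Big)\beta(n)\overline{\beta(n')}\sum_{s\in\cS}\zeta_s\nu_s(m,n).
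\]
The moduli $r,f,g,s$ are pairwise coprime, and $rf\asymp Q/S$, $rg\asymp Q$.

\subsection{Reduction to small matrices}
Put
\[
\lambda:=X^{-2\omega},\qquad L:=\lambda S\ge1,\qquad t:=2k-1.
\]
Define positive integers
\begin{align*}
U_1&:=\lceil\min(Lf,M/Q)\rceil,&U_2&:=\lceil Lf/U_1\rceil,\\
V_1&:=\lceil\min(Lg,MS/Q)\rceil,&V_2&:=\lceil Lg/V_1\rceil.
\end{align*}
Since $\lambda Q^2\le X$ and $MS/Q\gg L$, we have
\begin{equation}\label{boxes}
U_1U_2\asymp Lf,\qquad V_1V_2\asymp Lg,\qquad RU_2+RV_2\ll N,\qquad V_2\ll g.
\end{equation}
In $\mathfrak B(r)$ we substitute
\[
(m,n,n')\mapsto(m+rgx+rfy,\ n+r\ell,\ n'+r\ell'),
\]
and average over
\[
0\le x<U_1,\qquad0\le\ell<U_2,\qquad0\le y<V_1,\qquad0\le\ell'<V_2.
\]
The conditions modulo $r$ do not change. The shift of $m$ is $O(M)$, and the shifts of $n,n'$ are $O(N)$.

The condition modulo $f$ does not involve $y$, and the condition modulo $g$ does not involve $x$. Accordingly, for any $(m,n,n')\in\Z^3$ define
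\begin{align*}
\UU&:=\{(x,\ell):\ (m+rgx)(n+r\ell)\equiv a\ (f)\},\\
\VV&:=\{(y,\ell'):\ (m+rfy)(n'+n_0+r\ell')\equiv a\ (g)\}.
\end{align*}
Let $A=A(m,n,n')$ be the $\UU\times\VV$ matrix with entries
\[
\sum_{s\in\cS}\zeta_s\nu_s(m+rgx+rfy,\ n+r\ell).
\]
Fourier inversion separates $x$ from $y$ in the weight $W((m+rgx+rfy)/M)$. Using a wider function $W$ in the definition of $\TT_r$, we obtain
\[
\mathfrak B(r)\ll\frac{MN^2}{r^2U_1U_2V_1V_2}\TT_r\|A\|_\square\ll\frac{MN^2}{Q^2\lambda L}\TT_r\|A\|_\square.
\]
So \eqref{goal2} reduces to
\begin{equation}\label{goal3}
\E_r\TT_r\|A\|_\square\ll X^{-\eta}P\lambda L.
\end{equation}

We shall apply Lemma \ref{indep} with $u=f[s_1,\dots,s_{2t}]$ and $v=g$, where now $s_1,\dots,s_{2t}$ denote elements of $\cS$. Then $Ru\ll QS^{2t-1}$ and $Rv\asymp Q$. Since $X^{2\omega}\le S$,
\[
\Big(1+\frac{Ru}M\Big)^{1/2}\Big(1+\frac{Rv}M\Big)^{1/2}\ll1+S^tX^{-\gamma/2}.
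\]
Since $N/S<Q\le D$,
\[
\Theta\ll S^{2t}E\Big(\frac1Q+\frac Q{N^2}\Big)\ll\frac{S^{2t+1}ED}{N^2},
\]
and therefore
\[
\Theta^{1/k}\ll X^{2\gamma/k+\sigma+(2t+2)\rho+2\omega-1/(2k)}.
\]
Now $tk=2k^2-k$ and $2t+2=4k$. So \eqref{hyp} shows that $\Theta\le1$, and that the bound in Lemma \ref{indep} is $\pprec\delta$, where
\[
\delta:=X^{-\eta_0}(\lambda/S)^t
\]
for some $\eta_0>0$. As $\rho>4\omega$, we may take $\eta_0$ so small that also
\begin{equation}\label{dimension}
L(P\lambda)^{-t}=(P\lambda^2)^{1-k}\le X^{-\eta_0}.
\end{equation}
Finally, put $Y:=X^{\eta_0/(8t)}$.

\subsection{Removing large degrees}
Let $J_s$ be the $\UU\times\VV$ matrix of zeros and ones that records the congruence
\[
(m+rgx+rfy)(n+r\ell)\equiv a\ (s).
\]
In the rest of the proof, $\E^{s}$ denotes the average over the shifts $n\mapsto n+fb$, with $b$ modulo $s$. These shifts preserve $\UU$, and
\[
A=\sum_s\zeta_s(J_s-\E^sJ_s).
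\]

We factor $J_s=B_sC_s$ through $\Z/s\Z$ by setting
\[
B_s((x,\ell),z):=1_{(m+rgx+rfz)(n+r\ell)\equiv a\,(s)},\qquad C_s(z,(y,\ell')):=1_{y\equiv z\,(s)}.
\]
The matrix $B_s$ depends only on $(m,n)$ modulo $fs$, and has at most one nonzero entry in each row. The matrix $C_s$ depends only on $(m,n')$ modulo $g$, and has one nonzero entry in each column.

Let $b_z$ be the sum of column $z$ of $B_s$, and let $c_z$ be the sum of row $z$ of $C_s$. Each of $|\UU|$, $|\VV|$, $b_z$, $c_z$ is a count of the form in Lemma \ref{second}, or is empty. The moduli are $f$, $g$, $fs$, $g$. By \eqref{boxes}, the values of $\kappa$ are respectively $\asymp L$, $\asymp L$, $\asymp\lambda$ and
\[
\kappa_z:=\frac{V_2}g\#\{0\le y<V_1:\ y\equiv z\ (s)\}\ll1.
\]
Note that $\sum_z\kappa_z\asymp L$. Thus Lemma \ref{second} gives
\begin{gather}
\E_nb_z\ll\lambda,\qquad\E_{n'}c_z\le\kappa_z\qquad\text{for every }m,\label{first}\\
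\E|\UU|^2+\E|\VV|^2\pprec L^2,\qquad\|b\|^2+\|c\|^2\pprec L.\label{secondmoments}
\end{gather}

Define $B_s'=0$ if $|\UU|>YL$. Otherwise, obtain $B_s'$ from $B_s$ by replacing every column with $b_z>Y$ by zero. Define $C_s'$ in the same way from $|\VV|$ and the row sums $c_z$. Put
\[
J_s':=B_s'C_s',\qquad A':=\sum_s\zeta_s(J_s'-\E^sJ_s').
\]

\begin{lemma}\label{bad}
We have $\E_r\TT_r\|A-A'\|_\square\pprec P\lambda L/Y$.
\end{lemma}

\begin{proof}
Fix $s$. Let $b_z^\sharp$ be the column sums of $B_s-B_s'$, and let $c_z^\sharp$ be the row sums of $C_s-C_s'$. The entries of $J_s-J_s'$ are nonnegative, and their sum is at most $b^\sharp\cdot c+b\cdot c^\sharp$. So the contribution of $s$ to $\|A-A'\|_\square$ is at most
\begin{equation}\label{badterms}
(b^\sharp+\E^sb^\sharp)\cdot c+(b+\E^sb)\cdot c^\sharp.
\end{equation}

By \eqref{secondmoments},
\[
\E\sum_zb_z^\sharp\le\frac{\E|\UU|^2}{YL}+\frac{\|b\|^2}Y\pprec\frac LY,
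\]
and the same bound holds for $c^\sharp$. The shift $m\mapsto m+rf$ preserves $\UU$ and translates $z$ by $1$. Hence $\E b_z^\sharp$ does not depend on $z$, and it is $\pprec\lambda/Y$.

The periods $fs$ and $g$ are $O(M)$. Using \eqref{first}, we find that
\[
\MM_r(b^\sharp\cdot c)\ll\sum_z\kappa_z\E b_z^\sharp\pprec\frac{\lambda L}Y,\qquad\MM_r(b\cdot c^\sharp)\ll\lambda\,\E\sum_zc_z^\sharp\pprec\frac{\lambda L}Y.
\]
Applying $\E^s$ does not change these model averages, and does not increase the norms. By Lemma \ref{indep} and \eqref{secondmoments}, replacing $\MM_r$ by $\TT_r$ in \eqref{badterms} costs $\pprec\delta L\le\lambda L/Y$ on average over $r$. Summing over $s$ proves the lemma.
\end{proof}

\subsection{The trace}
We use the matrix Bernstein inequality \cite[Theorem 1.6]{tropp}. Let $Z_s$ be finitely many independent $d_1\times d_2$ random matrices with mean zero and $\|Z_s\|_{\op}\le\Lambda_0$. Suppose that $\sum\E Z_sZ_s^*$ and $\sum\E Z_s^*Z_s$ have operator norm at most $V$. Then for $x\ge0$
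\begin{equation}\label{bernstein}
\mathbb P\Big(\Big\|\sum_sZ_s\Big\|_{\op}\ge x\Big)\le(d_1+d_2)\exp\Big(-\frac{x^2/2}{V+\Lambda_0x/3}\Big).
\end{equation}

\begin{lemma}\label{trace}
Let $\Phi:=\tr\big((A'A'^*)^t\big)$. Then
\[
\E_r\TT_r\Phi\pprec Y^{2t+1}\big(L(P\lambda)^t+\delta P^{2t}L^t\big).
\]
\end{lemma}

\begin{proof}
We first bound the model average. Fix $m$, $n'$ and the class of $n$ modulo $f$. This fixes $\UU$ and $\VV$. We may assume that both have at most $YL$ elements, since otherwise $A'=0$.

The classes of $n$ modulo the various $s\in\cS$ are independent and uniform. So the matrices $Z_s=\zeta_s(J_s'-\E^sJ_s')$ are independent with mean zero. Each row and each column of $J_s'$ contains at most $Y$ ones, which gives $\|Z_s\|_{\op}\le2Y$.

Each entry of $J_s'$ has mean at most $1/s$. Therefore the symmetric matrices $\E J_s'J_s'^*$ and $\E J_s'^*J_s'$ have nonnegative entries and row sums at most $Y\cdot YL/s$. They dominate $\E Z_sZ_s^*$ and $\E Z_s^*Z_s$ in the positive semidefinite order. Hence \eqref{bernstein} applies with $V\ll Y^2P\lambda$. As $P\lambda\ge1$, it gives
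\[
\E\|A'\|_{\op}^{2t}\pprec(Y^2P\lambda)^t.
\]
Since $\Phi\le YL\|A'\|_{\op}^{2t}$, we conclude that $\MM_r\Phi\pprec Y^{2t+1}L(P\lambda)^t$.

It remains to compare $\TT_r\Phi$ with $\MM_r\Phi$. Put $\widetilde B_s=B_s'-\E^sB_s'$, so that $A'=\sum_s\zeta_s\widetilde B_sC_s'$. Expanding the trace writes $\Phi$ as a sum over $(s_1,\dots,s_{2t})\in\cS^{2t}$ of functions $F\cdot G$, with coefficients of modulus at most $1$. For $z=(z_1,\dots,z_{2t})\in\prod_l\Z/s_l\Z$, and with indices taken modulo $2t$, these are given by
\begin{align*}
F_z&=\prod_{l=1}^t\big(\widetilde B_{s_{2l}}^*\widetilde B_{s_{2l+1}}\big)(z_{2l},z_{2l+1}),\\
G_z&=\prod_{l=1}^t\big(C_{s_{2l-1}}'C_{s_{2l}}'^*\big)(z_{2l-1},z_{2l}).
\end{align*}
Here $F$ depends only on $(m,n)$ modulo $f[s_1,\dots,s_{2t}]$, and $G$ depends only on $(m,n')$ modulo $g$.

The matrices $B_s'^*B_s'$ and $C_s'C_s'^*$ are diagonal, with entries at most $Y$ and trace at most $YL$. So $\widetilde B_s$ and $C_s'$ have operator norm at most $2Y^{1/2}$ and Hilbert--Schmidt norm at most $2(YL)^{1/2}$. Every matrix product in $F_z$ and $G_z$ thus has Hilbert--Schmidt norm at most $4YL^{1/2}$. Each $z_l$ occurs once in $F_z$ and once in $G_z$, so
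\[
\|F\|\|G\|\ll(Y^2L)^t.
\]
There are $O(P^{2t})$ tuples. By Lemma \ref{indep},
\[
\E_r|\TT_r\Phi-\MM_r\Phi|\pprec\delta P^{2t}(Y^2L)^t.\qedhere
\]
\end{proof}

We can now finish the proof. By \eqref{dimension} and the definition of $\delta$, Lemma \ref{trace} gives
\[
\E_r\TT_r\Phi\pprec Y^{2t+1}(P\lambda)^{2t}X^{-\eta_0}.
\]
We have $\|A'\|_\square\le YL\|A'\|_{\op}\le YL\Phi^{1/(2t)}$ and $\TT_r1\ll1$. So H\"older's inequality yields
\[
\E_r\TT_r\|A'\|_\square\pprec Y^3P\lambda LX^{-\eta_0/(2t)}=P\lambda L/Y.
\]
Together with Lemma \ref{bad} this proves \eqref{goal3}, and hence Proposition \ref{typeii}. \qed

\end{document}
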